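\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bG}{{\bar G}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\vphi}{{\varphi}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mlemma}[theorem]{Main Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
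\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Faber-Krahn inequalities and Green balls in negative curvature]
{Faber-Krahn inequalities, Green balls, and the bottom of the spectrum in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the universal cover of a closed manifold of negative curvature, and let $\lambda_0$ be the bottom of its spectrum. We solve the Faber-Krahn problem for large domains of $X$, for all the Dirichlet eigenvalues, up to a bounded factor in the volume. More precisely, we find a constant $D>0$ such that
$$\inf\big\{\lambda_k(\Omega):\vol(\Omega)\leq V\big\}=\lambda_0+\frac{\pi^2D}{\big(\log(V/k)+O(1)\big)^2}$$
whenever $V/k$ is large, uniformly in $k\geq1$. The constant $D$ is given by a formula involving the Martin and Na\"im kernels at the energy $\lambda_0$.

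The lower bound comes from a counting estimate: an open set $\Omega$ has at most $C\vol(\Omega)\,e^{-\pi\sqrt{D/\ve}}$ eigenvalues below $\lambda_0+\ve$. The upper bound is attained by disjoint unions of superlevel sets of the Green function of $\Delta+\lambda_0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this paper we study how small the Dirichlet eigenvalues of a large domain can be, when the ambient space is the universal cover of a closed negatively curved manifold. We determine the least volume which allows the $k$-th eigenvalue to come within $\ve$ of the bottom of the spectrum, up to a factor which is bounded independently of $k$ and $\ve$. No symmetrization is available in this setting. The role usually played by geodesic balls is taken by the superlevel sets of a Green function, and our arguments rely on the potential theory at the bottom of the spectrum developed by Ledrappier and Lim \cite{LL}.

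\subsection{Faber-Krahn inequalities in negative curvature}

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq2$ with negative sectional curvature, let $X$ be its universal cover, and let $\lambda_0>0$ be the bottom of the $L^2$ spectrum of $-\Delta$ on $X$. For an open set $\Omega\subset X$ of finite volume, we denote by $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$ its Dirichlet eigenvalues, defined by the min-max formula over $C_c^\infty(\Omega)$. We are interested in
$$\lambda_k^*(V)=\inf\big\{\lambda_k(\Omega):\ \Omega\subset X\text{ open},\ \vol(\Omega)\leq V\big\}.$$

In constant curvature and for $k=1$, the answer is classical. See \cite[Chapter IV]{Chavel} for the first assertion below, and \cite{Savo}, \cite{Kristaly} for the second one.

\begin{theorem}\label{teoFK}
Let $\Omega\subset\bH^n$ be open, with the same volume as a geodesic ball $B_R$ of radius $R$. Then $\lambda_1(\Omega)\geq\lambda_1(B_R)$. Further, as $R\to\infty$,
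$$\lambda_1(B_R)=\frac{(n-1)^2}4+\frac{\pi^2}{R^2}+O(R^{-3}).$$
\end{theorem}

Discrete counterparts for regular trees were studied by Friedman \cite{Friedman}, Leydold \cite{Leydold}, and Pruss \cite{Pruss}. All these results depend on the symmetry of the space. In variable curvature, comparison theorems such as McKean's \cite{McKean} bound $\lambda_1(\Omega)$ from below in terms of a model space. They do not describe $\lambda_k^*(V)-\lambda_0$, because in general $\lambda_0$ is strictly larger than the bottom of the spectrum of the model. Information at the right energy is provided by the following local limit theorem for the heat kernel $p_t$ of $X$.

\begin{theorem}[{\cite{LL}}]\label{teoLLT}
For all $x,y\in X$, the function $t^{3/2}e^{\lambda_0t}p_t(x,y)$ has a finite positive limit as $t\to\infty$.
\end{theorem}

By the usual estimate for the heat trace, this implies that $\lambda_k^*(V)-\lambda_0\gtrsim(k/V)^{2/3}$ for $V\geq k$. In $\bH^n$, the Berezin-Li-Yau type inequality of Strichartz \cite{Strichartz} gives the same order. The true gap is much larger, as shown by our main result.

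\begin{theorema}\label{teoA}
There are positive constants $D$, $C$, $V_0$, depending only on $M$, such that for all $k\geq1$ and all $V\geq kV_0$,
\begin{equation}\label{eqA}
\frac{\pi^2D}{\big(\log(V/k)+C\big)^2}\leq\lambda_k^*(V)-\lambda_0\leq\frac{\pi^2D}{\big(\log(V/k)-C\big)^2}.
\end{equation}
\end{theorema}

The constant $D$ is defined in \eqref{eqD} below. It satisfies $D\leq4\lambda_0$, and by Theorem \ref{teoFK} it equals $(n-1)^2$ for $X=\bH^n$. To our knowledge, for a general $M$ even the leading term in \eqref{eqA} was unknown for $k=1$.

\subsection{Counting eigenvalues, and Green balls}

Theorem \ref{teoA} is a consequence of two results. To state the first one, let $\NN_\Omega(\lambda)$ be the number of indices $k$ such that $\lambda_k(\Omega)\leq\lambda$.

\begin{theorema}\label{teoB}
For every open set $\Omega\subset X$ of finite volume and every $\ve\in(0,1]$,
\begin{equation}\label{eqB}
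\NN_\Omega(\lambda_0+\ve)\leq C\,\vol(\Omega)\,e^{-\pi\sqrt{D/\ve}},
\end{equation}
where $C$ depends only on $M$.
\end{theorema}

The heat trace argument gives $\ve^{3/2}$ in place of the exponential factor. We have not found \eqref{eqB} in the literature even for $X=\bH^n$.

For the second result, consider the Green function at the bottom of the spectrum and its superlevel sets, which we call \emph{Green balls}:
$$G(x,y)=\int_0^\infty e^{\lambda_0t}p_t(x,y)\,dt,\qquad\BB(x,L)=\big\{y\in X:G(x,y)>e^{-L/2}\big\}.$$

\begin{theorema}\label{teoC}
There is a constant $C$, depending only on $M$, such that for all $x\in X$ and all $L$ large enough, $C^{-1}e^L\leq\vol(\BB(x,L))\leq Ce^L$ and
$$\frac{\pi^2D}{(L+C)^2}\leq\lambda_1(\BB(x,L))-\lambda_0\leq\frac{\pi^2D}{(L-C)^2}.$$
\end{theorema}

So \eqref{eqB} is sharp up to the value of $C$, and we get the following Faber-Krahn inequality.

\begin{coro}\label{coro}
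If $kV_0\leq\vol(\Omega)<\infty$, then there is a Green ball $\BB$ such that
$$\lambda_k(\Omega)\geq\lambda_1(\BB)\qquad\text{and}\qquad\vol(\BB)\leq C\,\vol(\Omega)/k.$$
\end{coro}

Notice that we do not identify the exact minimizers, nor the best constant in this corollary.

The plan of the proof is the following. We fix a point $\xi$ at infinity and conjugate the Laplacian by the Martin kernel $K$ with pole at $\xi$. The function $b=-2\log K$ measures the logarithm of the volume. We construct a second function $t$, such that $Kt$ is also an eigenfunction with eigenvalue $\lambda_0$, which measures the resistance. The constant $D$ is the exchange rate between $b$ and $t$.

We then estimate the Dirichlet integral by completing a square with a vector field of the form $\vphi\,\nabla t+\cdots$, where $\vphi$ is a function of the level. The remaining terms are correctors, which replace the oscillating coefficients by their means. This reduces the problem to a Riccati equation $\vphi'=-\vphi^2-\omega^2+\cdots$, whose lifespan is about $\pi/\omega$. Estimating the cubic terms of this equation by their absolute value would produce an error $\log\log V$ in \eqref{eqA}, in place of $C$. Logarithmic corrections of this kind do occur for the resistance of random trees \cite{ABL}. In our problem, after a second correction, the cubic terms become odd in $\vphi$ and their contributions cancel.

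Several ingredients come from earlier works. Lower bounds for eigenvalues by means of vector fields go back to Hersch \cite{Hersch}, and test quantities depending on the level of the eigenfunction appear in Bossel's method \cite{Bossel}. Correctors and harmonic coordinates are standard in homogenization \cite{PV}, and a leafwise Poisson equation for the ordinary Laplacian was solved by Ledrappier in \cite{Ledrappier}. Our solution of the divergence equation uses a transfer operator in the style of Ruelle. The test function in Section \ref{secC} is built with Gromov's bounded primitive of a $2$-form \cite{Gromov}.

\section{Preliminaries}

\subsection{Miscellaneous notation}

We rescale the metric so that the curvature is at most $-1$. We write $A\lesssim B$ or $A=O(B)$ if $|A|\leq CB$ with $C$ depending only on $M$, and $A\approx B$ if $A\lesssim B\lesssim A$. Any other dependence is shown by a subscript. We denote by $\Gamma$ the deck group and by $\partial X$ the boundary at infinity. We fix $o\in X$ and put $r(x)=d(o,x)$. For $f\in H^1(X)$, we set
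$$Q(f)=\int_X\big(|\nabla f|^2-\lambda_0f^2\big)\,dx.$$

The Gromov product $(p|q)_x=\frac12(d(x,p)+d(x,q)-d(p,q))$ extends continuously to $p,q\in X\cup\partial X$, and
\begin{equation}\label{eqgromov}
(p|q)_y=(p|q)_x+d(x,y)-(p|y)_x-(q|y)_x.
\end{equation}
There is a constant $C_0$ such that
\begin{equation}\label{eqhyp}
(p|q)_x\geq\min\big((p|z)_x,(z|q)_x\big)-C_0,\qquad 0\leq\dist(x,[p,q])-(p|q)_x\leq C_0.
\end{equation}
The formula $d_x(\xi,\eta)=e^{-(\xi|\eta)_x}$ defines a metric on $\partial X$. If $c_\xi$ is the unit speed ray from $o$ to $\xi$, then
\begin{equation}\label{eqrays}
d(c_\xi(s),c_\eta(s))\lesssim e^s\,d_o(\xi,\eta).
\end{equation}
See \cite{Bourdon} for these facts.

\subsection{The Green function and the Martin kernel}

The next theorem gathers the results of \cite{LL} that we need, besides Theorem \ref{teoLLT}. Part (a) extends Ancona's inequality \cite{Ancona} to the bottom of the spectrum, as Gou\"ezel \cite{Gouezel} had done for random walks.

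\begin{theorem}[{\cite{LL}}]\label{teoLL}
The function $G$ is finite off the diagonal, and the following holds.
\begin{itemize}
\item[(a)] If $y\in[x,z]$ and $d(x,y)$, $d(y,z)$ exceed some fixed constant, then $G(x,z)\approx G(x,y)G(y,z)$.
\item[(b)] For $\xi\in\partial X$, the limit $K(x,y,\xi)=\lim_{z\to\xi}G(y,z)/G(x,z)$ exists, and it is a positive solution of $(\Delta_y+\lambda_0)K=0$. For some $\alpha\in(0,1)$, the function $K(x,y,\cdot)$ is $\alpha$-H\"older with respect to $d_x$, uniformly for $d(x,y)\leq1$.
\item[(c)] For $\xi\neq\eta$ in $\partial X$, the Na\"im kernel
$$\theta_x(\xi,\eta)=\lim_{z\to\xi,\,w\to\eta}\frac{G(z,w)}{G(x,z)\,G(x,w)}$$
exists.
\item[(d)] Up to a constant factor, there is a unique nonzero $\Gamma$-equivariant family $(\nu_x)_{x\in X}$ of finite positive measures on $\partial X$ such that $d\nu_y=K(x,y,\cdot)^2\,d\nu_x$.
\end{itemize}
\end{theorem}

We normalize the family in (d) so that $dm=d\nu_x(\xi)\,dx$ defines a probability measure on $\Gamma\backslash(X\times\partial X)$. The measures $\nu_x$ have mass $\approx1$, and they have full support because $\Gamma$ acts minimally on $\partial X$. We abbreviate $K_\xi=K(o,\cdot,\xi)$ and $\bG=\min(G,1)$.

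By Theorem \ref{teoLLT}, the parabolic Harnack inequality, and the compactness of $M$,
\begin{equation}\label{eqheat}
p_t(x,y)\lesssim t^{-3/2}e^{-\lambda_0t}\qquad\text{for all $x,y\in X$, $t\geq1$.}
\end{equation}
So $G(x,y)\to0$ uniformly as $d(x,y)\to\infty$, by dominated convergence and the Gaussian upper bound for $p_t$. By (a) and Harnack's inequality,
\begin{equation}\label{eqancona}
\bG(x,z)\approx_R\bG(x,y)\,\bG(y,z)\qquad\text{if $(x|z)_y\leq R$.}
\end{equation}
Iterating this along a geodesic, and letting $z\to\xi$, we get respectively
\begin{equation}\label{eqdecay}
\bG(x,y)\lesssim e^{-c\,d(x,y)}\quad\text{for some $c>0$,}
\end{equation}
\begin{equation}\label{eqKG}
K(y,x,\xi)\approx_R\bG(x,y)\quad\text{if $(x|\xi)_y\leq R$.}
\end{equation}

Since $K(x,z,\xi)=K(x,y,\xi)K(y,z,\xi)$, the vector
$$\bb(y,\xi)=-2\,\nabla_y\log K(x,y,\xi)$$
does not depend on $x$. By (b) and interior elliptic estimates,
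\begin{equation}\label{eqbholder}
|\bb(y,\xi)|\lesssim1,\qquad|\bb(y,\xi)-\bb(y,\eta)|\lesssim d_y(\xi,\eta)^\alpha.
\end{equation}

\begin{lemma}\label{lemdist}
If $(\xi|z)_x\leq h$ and $(\xi'|z)_x\leq h$, then
$$\Big|\log\frac{K(x,z,\xi)}{K(x,z,\xi')}\Big|\lesssim\big(e^h\,d_x(\xi,\xi')\big)^\alpha.$$
\end{lemma}

\begin{proof}
Let $y\in[x,z]$ and $s=d(x,y)$. Both $(\xi|y)_x$ and $(\xi'|y)_x$ are at most $\min(s,h)$. So \eqref{eqgromov} gives $d_y(\xi,\xi')\leq e^{h-|s-h|}d_x(\xi,\xi')$. Now integrate \eqref{eqbholder} along $[x,z]$.
\end{proof}

\subsection{Shadows and volumes}

Part (a) of the next lemma is Sullivan's shadow lemma \cite{Sullivan} in our setting.

\begin{lemma}\label{lemshadow}
The following holds.
\begin{itemize}
\item[(a)] For every $R$ large enough, $\nu_x(\{\xi:(x|\xi)_y\leq R\})\approx_R\bG(x,y)^2$.
\item[(b)] For all $s\geq0$, $\int_{s\leq r(x)\leq s+1}\bG(o,x)^2\,dx\lesssim1$.
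\item[(c)] For all $L>0$, $\vol(\BB(o,L))\lesssim e^L$.
\item[(d)] If $U\subset\partial X$ is open and nonempty, then $\bG(o,\cdot)^2$ has infinite integral over the union of the rays from $o$ to $U$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $O$ be the set in (a). By \eqref{eqKG}, $\nu_x(O)\approx_R\bG(x,y)^2\nu_y(O)$. By \eqref{eqhyp}, the complement of $O$ has $d_y$-diameter $O(e^{-R})$. Since $\nu_o$ has full support and $M$ is compact, $\nu_y(O)\approx1$ for $R$ large. This proves (a).

Fix such an $R$ and let $T_\xi=\{x:(o|\xi)_x\leq R\}$. This set lies between the neighborhoods of radii $R$ and $R+C_0$ of the ray $c_\xi$. By (a) and Fubini, for any Borel set $A\subset X$,
$$\int_A\bG(o,x)^2\,dx\approx\int\vol(A\cap T_\xi)\,d\nu_o(\xi).$$
This yields (b). It also yields (d), because for $\xi\in U$ all but a bounded part of $T_\xi$ lies in the cone over $U$. Finally, let $A_j=\{x:j\leq-2\log\bG(o,x)<j+1\}$. By \eqref{eqancona} and \eqref{eqdecay}, $A_j\cap T_\xi$ has bounded diameter. Thus $\vol(A_j)\lesssim e^j$, and (c) follows by summing over $j\leq L$.
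\end{proof}

\section{The harmonic coordinate and the constant $D$}

Put $\beta=\alpha/2$. We denote by $\HH$ the class of bounded Borel $\Gamma$-invariant functions $h$ on $X\times\partial X$ such that $|h(x,\xi)-h(x,\eta)|\leq C_h\,d_x(\xi,\eta)^\beta$ for all $x,\xi,\eta$. We use the same symbol for the equivariant vector fields $Y(x,\xi)\in T_xX$ with the same properties. For example, $\bb\in\HH$. The scalar product of two fields in $\HH$ is a function in $\HH$. We write
$$\Div Y=K_\xi^{-2}\dv_x\big(K_\xi^2\,Y\big),$$
understood in the sense of distributions on $X$ for each fixed $\xi$. This operator commutes with $\Gamma$, since $K_\xi(\gamma\,\cdot)=K_\xi(\gamma o)\,K_{\gamma^{-1}\xi}$.

In this section we construct a field in $\HH$ which is a gradient and is annihilated by $\Div$. Note that, by its definition, $\theta$ is symmetric and
\begin{equation}\label{eqtheta}
\theta_x(\xi,\eta)=\theta_y(\xi,\eta)\,K(x,y,\xi)\,K(x,y,\eta).
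\end{equation}
All the integrals involving $\theta_x(\xi,\eta)$ are taken over $\eta\neq\xi$.

\begin{lemma}\label{lemannuli}
For all $x\in X$, $\xi\in\partial X$, and $j\geq0$,
$$\int_{j\leq(\xi|\eta)_x<j+1}\theta_x(\xi,\eta)\,d\nu_x(\eta)\lesssim1.$$
\end{lemma}

\begin{proof}
Let $y\in[x,\xi)$ with $d(x,y)=j$. For $\eta$ in the domain of integration, \eqref{eqgromov} and \eqref{eqhyp} show that $(x|\eta)_y$ and $(\xi|\eta)_y$ are $O(1)$. Hence $\theta_y(\xi,\eta)\approx1$ by \eqref{eqancona}, and $\theta_x(\xi,\eta)\approx\bG(x,y)^{-2}$ by \eqref{eqtheta} and \eqref{eqKG}. Now apply Lemma \ref{lemshadow}(a).
\end{proof}

By this lemma and \eqref{eqbholder}, the following integrals converge absolutely:
\begin{align*}
\ba_0(x,\xi)&=\int\big(\bb(x,\xi)-\bb(x,\eta)\big)\,\theta_x(\xi,\eta)\,d\nu_x(\eta),\\
t_\xi(x)&=2\int\Big(\frac{K_\eta(x)}{K_\xi(x)}-1\Big)\,\theta_o(\xi,\eta)\,d\nu_o(\eta).
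\end{align*}
Let $\CC_\xi$ be the set of the points $x\neq o$ such that the angle at $o$ between $x$ and $\xi$ is at least $\pi/2$. For these points, $(x|\xi)_o\lesssim1$.

\begin{lemma}\label{lemcoord}
We have $\ba_0\in\HH$, $\ba_0(\cdot,\xi)=\nabla t_\xi$, and $\Div\ba_0=0$. Moreover, $t_\xi\geq-C$ on $\CC_\xi$, and $\int\ba_0\cdot\bb\,dm>0$.
\end{lemma}

\begin{proof}
The field $\ba_0$ is equivariant and bounded. Let $s=d_x(\xi,\xi')$. By Lemma \ref{lemannuli}, the points $\eta$ with $d_x(\xi,\eta)\leq2s$ contribute $O(s^\alpha)$ both to $\ba_0(x,\xi)$ and to $\ba_0(x,\xi')$. For the other points we use that $\theta_x(\xi,\eta)=\lim_{z\to\eta}K(x,z,\xi)/G(x,z)$. Lemma \ref{lemdist} gives
$$\Big|\frac{\theta_x(\xi',\eta)}{\theta_x(\xi,\eta)}-1\Big|\lesssim\frac{s^\alpha}{d_x(\xi,\eta)^\alpha}.$$
Together with \eqref{eqbholder}, this shows that the two integrands differ by $O(s^\alpha\theta_x(\xi,\eta))$. Applying Lemma \ref{lemannuli} again,
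$$|\ba_0(x,\xi)-\ba_0(x,\xi')|\lesssim s^\alpha\big(1+\log(1/s)\big)\lesssim s^\beta.$$

The function $K_\eta-K_\xi$ is annihilated by $\Delta+\lambda_0$, and it is $O(d_o(\xi,\eta)^\alpha)$ locally uniformly, together with its derivatives. So we may differentiate under the integral sign. We find that $(\Delta+\lambda_0)(K_\xi t_\xi)=0$, which is equivalent to $\Div\nabla t_\xi=0$. Further,
$$2\,\nabla\frac{K_\eta}{K_\xi}=\frac{K_\eta}{K_\xi}\,\big(\bb(\cdot,\xi)-\bb(\cdot,\eta)\big),\qquad\frac{K_\eta(x)}{K_\xi(x)}\,\theta_o(\xi,\eta)\,d\nu_o(\eta)=\theta_x(\xi,\eta)\,d\nu_x(\eta),$$
by \eqref{eqtheta}. Hence $\nabla t_\xi=\ba_0(\cdot,\xi)$.

Let $x\in\CC_\xi$. If $d_o(\xi,\eta)$ is smaller than a suitable constant, then $(x|\eta)_o\lesssim1$ by \eqref{eqhyp}, and Lemma \ref{lemdist} gives
$$K_\eta(x)/K_\xi(x)-1\geq-C\,d_o(\xi,\eta)^\alpha.$$
For the remaining $\eta$ the same inequality holds, since the left hand side is at least $-1$. By Lemma \ref{lemannuli}, $t_\xi(x)\geq-C$.

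Lastly, exchanging $\xi$ and $\eta$, we obtain an integral of Douglas-Na\"im type:
$$\int\ba_0\cdot\bb\,dm=\frac12\int_M\iint|\bb(x,\xi)-\bb(x,\eta)|^2\,\theta_x(\xi,\eta)\,d\nu_x(\xi)\,d\nu_x(\eta)\,dx.$$
If this vanished, then $K_\xi$ would not depend on $\xi$. However, by \eqref{eqKG} and \eqref{eqdecay}, along the ray $c_\xi$ we have $K_\xi\to\infty$ and $K_\eta\to0$ for $\eta\neq\xi$.
\end{proof}

We can now define
\begin{equation}\label{eqD}
D=\frac{\big(\int\ba_0\cdot\bb\,dm\big)^2}{\int|\ba_0|^2\,dm},\qquad\ba=\frac{\int\ba_0\cdot\bb\,dm}{\int|\ba_0|^2\,dm}\;\ba_0.
\end{equation}
Then $D>0$, $\ba$ is a positive multiple of $\ba_0$, and
\begin{equation}\label{eqmeans}
\int|\ba|^2\,dm=\int\ba\cdot\bb\,dm=D.
\end{equation}

\begin{rem}
We have $\Div\bb=2\lambda_0-\frac12|\bb|^2$. The integral of the left hand side with respect to $\nu_x$ is the divergence of the field $\int\bb\,d\nu_x$ on $M$. Thus $\int|\bb|^2\,dm=4\lambda_0$, and $D\leq4\lambda_0$ by Cauchy-Schwarz.
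\end{rem}

\section{The divergence equation}

The objective of this section is to prove the following.

\begin{lemma}\label{lemdiv}
If $h\in\HH$ and $\int h\,dm=0$, then $h=\Div Y$ for some vector field $Y\in\HH$.
\end{lemma}

First we solve a discrete version of the equation on the boundary. Let $C^\beta$ be the space of $\beta$-H\"older functions on $(\partial X,d_o)$, with norm $\|\cdot\|_\beta$. For $\gamma\in\Gamma$, put
$$\pi_\gamma u(\xi)=K_\xi(\gamma o)^2\,u(\gamma^{-1}\xi).$$
This is a bounded operator on $C^\beta$ which preserves the integral with respect to $\nu_o$. Fix a Lipschitz function $\psi\geq0$, supported in some ball $B(o,R_1)$, such that $\sum_\gamma\psi(\gamma^{-1}\cdot)=1$.

\begin{lemma}\label{lemcob}
Let $\DD$ be the linear span of the functions $u-\pi_\gamma u$, with $u\in C^\beta$ and $\gamma\in\Gamma$. Then $\DD=\{u\in C^\beta:\int u\,d\nu_o=0\}$.
\end{lemma}

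\begin{proof}
For $s\geq1$, the functions $p_\gamma(\zeta)=\psi(\gamma^{-1}c_\zeta(s))$ form a finite Lipschitz partition of unity on $\partial X$. Set
$$T_su=\sum_\gamma\pi_{\gamma^{-1}}(p_\gamma u),$$
so that $u-T_su\in\DD$. For each $\gamma$ with $p_\gamma\not\equiv0$, choose $\zeta_\gamma\in\supp p_\gamma$, and consider the finite rank operator $S_su=\sum_\gamma u(\zeta_\gamma)\,\pi_{\gamma^{-1}}p_\gamma$. We will show that
\begin{equation}\label{eqLY}
\|S_su\|_\beta\lesssim\|u\|_\infty,\qquad\|T_su-S_su\|_\beta\lesssim e^{-\beta s}\|u\|_\beta,
\end{equation}
uniformly in $s$.

Fix $\gamma$ with $p_\gamma\not\equiv0$ and let $x=\gamma o$, so that $|r(x)-s|\leq R_1$. By equivariance, $\|\pi_{\gamma^{-1}}v\|_\beta$ equals the H\"older norm of $K(x,o,\cdot)^2\,v$ with respect to $d_x$. Let
$$O=\{\zeta:(o|\zeta)_x\leq R_1+C_0\}.$$
On $\supp p_\gamma$ we have $(o|\zeta)_x\leq R_1$. So by \eqref{eqhyp}, the $d_x$-distance from $\supp p_\gamma$ to $\partial X\setminus O$ is $\gtrsim1$, and it is enough to estimate H\"older norms on $O$. On this set, $d_o\approx e^{-s}d_x$ by \eqref{eqgromov}. Therefore, on $(O,d_x)$:
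\begin{itemize}
\item $K(x,o,\cdot)^2$ has H\"older norm $O(\bG(o,x)^2)$, by \eqref{eqKG} and Lemma \ref{lemdist};
\item $p_\gamma$ has H\"older norm $O(1)$, by \eqref{eqrays};
\item $u-u(\zeta_\gamma)$ has H\"older norm $O(e^{-\beta s}\|u\|_\beta)$.
\end{itemize}
By Lemma \ref{lemshadow}(b) and Harnack's inequality, the sum of $\bG(o,\gamma o)^2$ over the relevant $\gamma$ is $O(1)$. This proves \eqref{eqLY}.

For $s$ large, $I-T_s$ is the sum of an invertible operator and one of finite rank. So its range is closed and has finite codimension. Since $\DD$ contains this range, $\DD$ is closed.

Let $\mathfrak l$ be a continuous functional on $C^\beta$ which vanishes on $\DD$. Then $\mathfrak l(u)=\mathfrak l(T_su)$ for all $s$. Letting $s\to\infty$ in \eqref{eqLY}, we get $|\mathfrak l(u)|\leq C\|u\|_\infty$, so that $\mathfrak l$ is a signed measure. It satisfies $\gamma_*\mathfrak l=K(o,\gamma o,\cdot)^2\,\mathfrak l$ for all $\gamma$, and hence so do its positive and negative parts. By Theorem \ref{teoLL}(d), both are multiples of $\nu_o$. The lemma follows from the Hahn-Banach theorem.
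\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{lemdiv}]
We say that a bounded Borel function, or vector field, $v(x,\xi)$ is \emph{local} if it vanishes for $x$ outside some ball and it is $\beta$-H\"older in $\xi$, uniformly in $x$. Denote by $v^\gamma$ its translate by $\gamma$; for a function, $v^\gamma(x,\xi)=v(\gamma^{-1}x,\gamma^{-1}\xi)$. Then $\Sigma v:=\sum_\gamma v^\gamma$ belongs to $\HH$. For a local function, we also set
$$Jv(\xi)=\int_Xv(x,\xi)\,K_\xi(x)^2\,dx.$$
Observe that $Jv\in C^\beta$, $\Sigma v^\gamma=\Sigma v$, and $Jv^\gamma=\pi_\gamma Jv$.

We have $h=\Sigma(\psi h)$ and $\int J(\psi h)\,d\nu_o=\int h\,dm=0$. By Lemma \ref{lemcob}, $J(\psi h)=\sum_i(u_i-\pi_{\gamma_i}u_i)$, a finite sum. The local functions $v_i(x,\xi)=u_i(\xi)\,\psi(x)\,K_\xi(x)^{-2}/\int\psi$ satisfy $Jv_i=u_i$. Thus
$$v=\psi h-\sum_i(v_i-v_i^{\gamma_i})$$
is local, $\Sigma v=h$, and $Jv=0$.

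Let $B$ be a geodesic ball outside which $v$ vanishes. Since $Jv=0$, for each $\xi$ we can solve $\Delta U_\xi=v(\cdot,\xi)K_\xi^2$ in $B$ with zero Neumann data. The map from the right hand side to $\nabla U_\xi$ is linear and bounded in $L^\infty(B)$. Hence the field $Z(\cdot,\xi)=\mathbf 1_B\,K_\xi^{-2}\,\nabla U_\xi$ is local. By the Neumann condition, $\Div Z=v$ in the whole of $X$. We take $Y=\Sigma Z$.
\end{proof}

\section{The Main Lemma}\label{secmain}

From now on we fix $\xi\in\partial X$ and regard the elements of $\HH$ as functions of $x$ alone. We write $K=K_\xi$, $b=-2\log K$, and $\CC=\CC_\xi$, and we let $t$ be the multiple of $t_\xi$ such that $\nabla t=\ba$. So $\nabla b=\bb$ and $b(o)=t(o)=0$.

We consider vector fields which depend on a real parameter, of the form $W(\sigma)=\sum_iw_i(\sigma)V_i$. Here the sum is finite, $V_i$ and $\Div V_i$ are bounded, and the functions $w_i$ are bounded, Lipschitz, and piecewise $C^1$. We put $W'=\sum_iw_i'V_i$ and $\Div W=\sum_iw_i\Div V_i$. For $\vartheta\in\{0,1\}$, we define
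$$E_\vartheta(\sigma,x)=-|W-\vartheta W'|^2-W'\cdot\bb-\Div W.$$

\begin{lemma}\label{lemsquare}
Let $f=Ku\in H^1(X)$ be nonnegative, bounded, and compactly supported. Suppose that either $\vartheta=0$ and $\sigma=b$, or $\vartheta=1$ and $\sigma=-2\log f$. Then
\begin{equation}\label{eqsquare}
Q(f)=\int\big|\nabla u-u\,(W-\vartheta W')\big|^2K^2\,dx+\int f^2E_\vartheta\,dx,
\end{equation}
where $W$, $W'$, $E_\vartheta$ are evaluated at $\sigma(x)$, and the integrands are understood to be zero on $\{f=0\}$.
\end{lemma}

\begin{proof}
Since $(\Delta+\lambda_0)K=0$, we have $Q(f)=\int|\nabla u|^2K^2\,dx$. In both cases $\sigma=b-2\vartheta\log u$. The function $u^2w_i(\sigma)$ belongs to $H^1$; for $\vartheta=1$, this is because $s\mapsto s^2w_i(-2\log s)$ is Lipschitz on bounded intervals. Its gradient is $2(w_i-\vartheta w_i')\,u\nabla u+u^2w_i'\,\bb$. Testing $\dv(K^2V_i)$ with this function and summing over $i$, we get
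$$\int\Big(2u\nabla u\cdot(W-\vartheta W')+u^2\,W'\cdot\bb+u^2\Div W\Big)K^2\,dx=0.$$
Subtract this from $Q(f)$ and complete the square.
\end{proof}

We will use $\vartheta=1$ for the lower bound on the eigenvalues and $\vartheta=0$ for the upper bound. In the next statement, the upper signs correspond to $\vartheta=1$ and the lower ones to $\vartheta=0$. For $\omega>0$ we denote $N=N(y)=(y^2+\omega^2)^{1/2}$.

\begin{mlemma}\label{mainlemma}
Let $\vartheta\in\{0,1\}$. There are real numbers $c',c''$, depending only on $M$ and $\vartheta$, with the following property. Let $\delta>0$ be small enough, let $0<\omega\leq\delta/10$, and set
$$P(y)=c'y^3+c''yN^2,\qquad q(y)=N^2+P(y)\pm\delta^{-2}N^4.$$
If $\vphi$ solves $\vphi'=-q(\vphi)$ on an interval and $|\vphi|\leq2\delta$, then there is a field $W(\sigma)$ as above, defined on that interval, such that, with $N=N(\vphi(\sigma))$,
\begin{equation}\label{eqW}
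|W-\vphi\,\ba|+|\Div W|\lesssim N^2,
\end{equation}
\begin{equation}\label{eqE}
\pm\big(E_\vartheta-D\omega^2\big)\geq\tfrac12D\,\delta^{-2}N^4.
\end{equation}
The implicit constant does not depend on $\delta$ or $\omega$. Moreover, $q>0$ on $[-\delta/2,\delta/2]$ and
\begin{equation}\label{eqlife}
\int_{-\delta/2}^{\delta/2}\frac{dy}{q(y)}=\frac\pi\omega+O_\delta(1).
\end{equation}
\end{mlemma}

\begin{proof}
By \eqref{eqmeans} and Lemma \ref{lemdiv}, there are $Y_1,Y_2\in\HH$ such that
\begin{equation}\label{eqY}
\Div Y_1=D-\ba\cdot\bb,\qquad\Div Y_2=D-|\ba|^2.
\end{equation}
Consider the functions in $\HH$ given by
$$h_1=2\,\ba\cdot Y_2,\qquad h_2=2\,\ba\cdot Y_1+2\,\bb\cdot Y_2-2\vartheta|\ba|^2,\qquad h_3=\bb\cdot Y_1,$$
and let $c_i=\int h_i\,dm$. By Lemma \ref{lemdiv} again, there are $Z_i\in\HH$ with $\Div Z_i=c_i-h_i$. We choose
$$c'=c_1/D,\qquad c''=(2c_3-c_2)/D,$$
and $W=\vphi\,\ba+W_2+W_3$, where
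$$W_2=\vphi'\,Y_1+\vphi^2\,Y_2,\qquad W_3=\vphi^3Z_1+\vphi\vphi'Z_2+\vphi''Z_3.$$

For $|y|\leq2\delta$ we have $N\leq3\delta$, and thus $|q|\lesssim N^2$, $|q'|\lesssim N$, $|q''|\lesssim1$. Since $\vphi''=qq'$ and $\vphi'''=-q\,(q'^2+qq'')$, it follows that
\begin{equation}\label{eqderiv}
|\vphi^{(j)}|\lesssim N^{j+1}\qquad\text{for $0\leq j\leq3$.}
\end{equation}
This gives \eqref{eqW}. It also shows that $W_2=O(N^2)$, that $W_2'$ and $W_3$ are $O(N^3)$, and that $W_3'=O(N^4)$. Therefore,
\begin{align*}
|W-\vartheta W'|^2&=\vphi^2|\ba|^2+2\vphi\,\ba\cdot(W_2-\vartheta\vphi'\ba)+O(N^4),\\
W'\cdot\bb&=\vphi'\,\ba\cdot\bb+(\vphi''Y_1+2\vphi\vphi'Y_2)\cdot\bb+O(N^4),\\
\Div W&=\vphi'(D-\ba\cdot\bb)+\vphi^2(D-|\ba|^2)+\Div W_3.
\end{align*}
The terms of third order in the first two lines add up to $\vphi^3h_1+\vphi\vphi'h_2+\vphi''h_3$. By the choice of the $Z_i$, we deduce that
\begin{equation}\label{eqE2}
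E_\vartheta=-D(\vphi'+\vphi^2)-\big(c_1\vphi^3+c_2\vphi\vphi'+c_3\vphi''\big)+O(N^4).
\end{equation}

Next, since $N\leq3\delta$, we have $q=N^2+O(N^3/\delta)$ and $q'=2y+O(N^2/\delta)$. So
$$\vphi\vphi'=-\vphi N^2+O(N^4/\delta),\qquad\vphi''=2\vphi N^2+O(N^4/\delta),$$
and the second bracket in \eqref{eqE2} equals $DP(\vphi)+O(N^4/\delta)$. On the other hand, the differential equation says that $-(\vphi'+\vphi^2)=\omega^2+P(\vphi)\pm\delta^{-2}N^4$. Hence
$$E_\vartheta=D\omega^2\pm D\delta^{-2}N^4+O(N^4/\delta),$$
which yields \eqref{eqE} for $\delta$ small.

Finally, for $|y|\leq\delta/2$ and $\delta$ small, $|q/N^2-1|\leq1/2$ and
$$\frac1{q(y)}=\frac1{N^2}-\frac{P(y)}{N^4}+O_\delta(1).$$
The first term has integral $\frac2\omega\arctan\frac\delta{2\omega}=\frac\pi\omega+O_\delta(1)$ over $[-\delta/2,\delta/2]$. The second one is odd. This proves \eqref{eqlife}.
\end{proof}

\section{Proof of Theorem \ref{teoB}}

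In this section we fix $\delta$ as in the Main Lemma \ref{mainlemma}, with $\vartheta=1$, and we allow the constants to depend on it.

\begin{lemma}\label{lempoinc}
Let $0<\omega\leq\delta/10$, and let $f\in H^1(X)$ be compactly supported, with $0\leq f\leq1$. Then
$$Q(f)\geq D\omega^2\int f^2\,dx-C\,e^{-\pi/\omega}\vol(\{f>0\}).$$
\end{lemma}

\begin{proof}
Let $\vphi$ solve $\vphi'=-q(\vphi)$ with $\vphi(0)=\delta/2$. By \eqref{eqlife}, it reaches $-\delta/2$ at a time $\ell=\pi/\omega+O(1)$. Take the field $W$ of the Main Lemma on $[0,\ell]$, and put $W(\sigma)=W(\ell)$ for $\sigma>\ell$. Then $E_1\geq D\omega^2$ for $0\leq\sigma\leq\ell$ by \eqref{eqE}, and $E_1\geq-C$ for $\sigma>\ell$ by \eqref{eqW}. Since $\sigma=-2\log f\geq0$, the identity \eqref{eqsquare} gives
$$Q(f)\geq D\omega^2\int f^2\,dx-C\int_{\{f^2<e^{-\ell}\}}f^2\,dx,$$
and the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teoB}]
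We may assume that $\Omega$ is bounded. Indeed, the eigenvalues of an exhaustion of $\Omega$ by bounded open sets decrease to those of $\Omega$, and the right hand side of \eqref{eqB} is continuous in $\ve$. (At $\ve=1$ one uses that the argument below works equally for $\ve\leq2$.)

Let $k=\NN_\Omega(\lambda_0+\ve)$, let $f_1,\dots,f_k$ be the corresponding orthonormal eigenfunctions, and set $F=(\sum_jf_j^2)^{1/2}$. Then $F\in H_0^1(\Omega)$ and $|\nabla F|^2\leq\sum_j|\nabla f_j|^2$, which is the Hoffmann-Ostenhof inequality \cite{HO}. Thus
$$\int F^2\,dx=k,\qquad Q(F)\leq\ve k.$$
The Dirichlet heat kernel of $\Omega$ is bounded by $p_t$. So by \eqref{eqheat} with $t=2/\ve$,
$$F(x)^2\leq e^{(\lambda_0+\ve)t}p_t(x,x)\leq C_1\,\ve^{3/2}.$$
In particular $k\lesssim\vol(\Omega)$, which proves \eqref{eqB} when $\ve$ is bounded away from zero.

For $\ve$ small, define $\omega$ by $\pi/\omega=\pi\sqrt{D/\ve}-1$. Then $D\omega^2-\ve\approx\ve^{3/2}$. Applying Lemma \ref{lempoinc} to $f=(C_1\ve^{3/2})^{-1/2}F$, we obtain
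$$k\approx\frac{(D\omega^2-\ve)\,k}{C_1\,\ve^{3/2}}\leq D\omega^2\int f^2\,dx-Q(f)\lesssim e^{-\pi/\omega}\vol(\Omega).$$
This is \eqref{eqB}.
\end{proof}

\section{Proof of Theorem \ref{teoC} and end of the proof of Theorem \ref{teoA}}\label{secC}

The main step consists in proving the following.

\begin{lemma}\label{lemupper}
There is a constant $C$ such that, for all $\omega$ small enough,
$$\lambda_1\big(\BB(o,\pi/\omega+C)\big)\leq\lambda_0+D\omega^2.$$
\end{lemma}

We apply the Main Lemma \ref{mainlemma} with $\vartheta=0$. We will choose four parameters $\delta,\Lambda,R,\tau$, in this order, all independently of $\omega$. The implicit constants below do not depend on any of them, nor on $\omega$.

\subsection{The test function}

Now $q/N^2=1-N^2/\delta^2+P/N^2$, where $P/N^2$ is $O(N)$ and has bounded derivative. For $\delta$ small, $q/N^2$ is positive on $[-3\delta/4,3\delta/4]$ and negative at $\pm2\delta$, and its derivative is at most $-1/(2\delta)$ on $[\delta/2,2\delta]$. So $q$ has zeros $\delta_-\in(-2\delta,-3\delta/4)$ and $\delta_+\in(3\delta/4,2\delta)$, it is positive between them, and
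\begin{equation}\label{eqqzero}
q(y)\geq\tfrac18\,\delta\,(\delta_+-y)\qquad\text{for $\delta/2\leq y\leq\delta_+$.}
\end{equation}
For $\tau\in(0,\delta/4)$, let $\vphi$ be the solution of $\vphi'=-q(\vphi)$ with $\vphi(0)=\delta_+-\tau$. It is defined on $\R$ and it decreases from $\delta_+$ to $\delta_-$. Let $\ell$ be such that $\vphi(\ell)=-\delta/2$. By \eqref{eqlife} and \eqref{eqqzero},
\begin{equation}\label{eqell}
\ell=\pi/\omega+O_{\delta,\tau}(1).
\end{equation}

We write $N_\sigma=N(\vphi(\sigma))$. By \eqref{eqderiv}, $\sigma\mapsto1/N_\sigma$ has bounded derivative. Since $N_\sigma\leq1$, this implies
\begin{equation}\label{eqslow}
N_{\sigma'}\lesssim(1+|\sigma-\sigma'|)\,N_\sigma.
\end{equation}
Define
$$w(x)=\int_{[o,x]}\vphi(b)\,dt,\qquad F=K\,e^{w},$$
where the $1$-form $\vphi(b)\,dt$ is integrated along the geodesic from $o$ to $x$. Clearly, $|w|\lesssim\delta\,r$.

\begin{claim}\label{claim1}
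We have $|\nabla w-\vphi(b)\,\ba|\lesssim N_b^2$.
\end{claim}

\begin{proof}
Let $c:[0,r]\to X$ be the geodesic from $o$ to $x$. The radial derivative of $w$ at $x$ equals $\vphi(b)\,dt(c'(r))$. Let $v\perp c'(r)$ be a unit vector, and let $J$ be the Jacobi field along $c$ with $J(0)=0$ and $J(r)=v$. The curvature is at most $-1$, and so $|J(s)|\leq e^{s-r}$. Since $d(\vphi(b)\,dt)=\vphi'(b)\,db\wedge dt$, Stokes' formula gives
$$\big|dw(v)-\vphi(b)\,dt(v)\big|\lesssim\int_0^r\big|\vphi'(b(c(s)))\big|\,e^{s-r}\,ds\lesssim N_{b(x)}^2\int_0^r(1+r-s)^2e^{s-r}\,ds.$$
In the last step we used \eqref{eqderiv}, \eqref{eqslow}, and that $b$ is Lipschitz.
\end{proof}

Let $\zeta\geq0$ be Lipschitz and compactly supported. We apply \eqref{eqsquare} with $\vartheta=0$ and $u=\zeta e^w$. By Claim \ref{claim1} and \eqref{eqW},
$$|\nabla u-uW|^2\leq e^{2w}\big(2|\nabla\zeta|^2+C\zeta^2N_b^4\big).$$
For $\delta$ small, the last term is absorbed by \eqref{eqE}, and we get
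\begin{equation}\label{eqkey}
Q(\zeta F)-D\omega^2\int\zeta^2F^2\,dx\leq2\int F^2|\nabla\zeta|^2\,dx-\frac D{4\delta^2}\int\zeta^2F^2N_b^4\,dx.
\end{equation}
It remains to cut off $F$ so that the right hand side is negative.

\subsection{The cutoffs}

Let $\chi:X\to[0,1]$ be a Lipschitz function supported in $\CC$, which equals $1$ at the points with $r\geq2$ whose angle with $\xi$ at $o$ is at least $3\pi/4$. We take it to be the product of an angular and a radial cutoff, so that $|\nabla\chi|\lesssim e^{-r}$. By \eqref{eqKG} and \eqref{eqdecay},
\begin{equation}\label{eqcone}
K\approx\bG(o,\cdot)\quad\text{and}\quad b\geq c\,r-C\qquad\text{on $\CC$.}
\end{equation}
Thus $F^2\lesssim\bG(o,\cdot)^2e^{C\delta r}$ on $\CC$. For $\delta$ small, Lemma \ref{lemshadow}(b) yields
\begin{equation}\label{eqchi}
\int F^2\big(|\nabla\chi|+|\nabla\chi|^2\big)\,dx\lesssim1.
\end{equation}
Denote
$$I=\int_{\ell\leq b\leq\ell+1}\chi^2F^2\,dx.$$

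\begin{claim}\label{claim2}
For $\delta$ small enough, $\displaystyle\delta\int_{b\geq\ell+1}\chi^2F^2\,dx\lesssim1+I$.
\end{claim}

\begin{proof}
For a smooth function $\rho\geq0$ on $\R$, consider the field
$$V=\rho(b)\,\ba+\rho'(b)\,Y_1+2\rho(b)\vphi(b)\,Y_2.$$
We have $F^{-2}\dv(F^2V)=\Div V+2\nabla w\cdot V$. By \eqref{eqY}, \eqref{eqderiv}, and Claim \ref{claim1},
\begin{equation}\label{eqflux}
F^{-2}\dv(F^2V)=D\rho'+2D\vphi\rho+O\big(|\rho''|+\delta|\rho'|+\delta^2\rho\big).
\end{equation}
Let $\rho_0$ be a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $S>\ell+1$, we take
$$\rho(\sigma)=\frac{\rho_0(\sigma-\ell)}{1+e^{\mu(\sigma-S)}},\qquad\mu=\delta^{3/4}.$$
For $\sigma\geq\ell+1$ we have $\vphi\leq-\delta/2$, $-\mu\rho\leq\rho'\leq0$, and $|\rho''|\leq\mu^2\rho$. So there \eqref{eqflux} is at most $-D\delta\rho+C\delta^{3/2}\rho\leq-\frac12D\delta\rho$. For $\ell\leq\sigma\leq\ell+1$ it is $O(1)$, and for $\sigma\leq\ell$ it vanishes.

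As $\mu$ is much larger than $\delta$, it follows from \eqref{eqcone} and Lemma \ref{lemshadow}(b) that both $F^2V$ and its divergence are integrable on $\CC$. We may therefore multiply \eqref{eqflux} by $\chi^2F^2$ and integrate by parts. Since $|V|\lesssim1$, by \eqref{eqchi} we get
$$\tfrac12D\delta\int_{b\geq\ell+1}\rho(b)\,\chi^2F^2\,dx\leq CI+2\int\chi F^2|V|\,|\nabla\chi|\,dx\lesssim1+I.$$
Letting $S\to\infty$, the claim follows.
\end{proof}

At this point we fix $\delta$.

\begin{proof}[\bf Proof of Lemma \ref{lemupper}]
Let $\eta:\R\to[0,1]$ equal $1$ on $(-\infty,\ell+1]$, vanish on $[\ell+1+\Lambda,\infty)$, and be affine in between. We take $\zeta=\chi\,\eta(b)$. By \eqref{eqcone} and \eqref{eqdecay}, its support is a compact subset of $\BB(o,\ell+\Lambda+C)$. By \eqref{eqchi} and Claim \ref{claim2},
\begin{equation}\label{eqcost}
2\int F^2|\nabla\zeta|^2\,dx\leq C+C\Lambda^{-2}\delta^{-1}(1+I).
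\end{equation}

We turn to the last term in \eqref{eqkey}. On $\{\ell\leq b\leq\ell+1\}$ we have $\zeta=\chi$ and $N_b\geq\delta/2$. Now let $R>2$. On $B(o,R)$ we have $b\leq CR$, and so $0\leq\delta_+-\vphi(b)\leq\tau e^{CR}$ by Gronwall's inequality. Thus, if $\tau$ is small enough depending on $R$ and $\delta$, then
$$\vphi(b)\geq\delta/2\quad\text{and}\quad|w-\delta_+t|\leq1\qquad\text{on $B(o,R)$.}$$
In particular, $b<\ell$ and $\zeta=\chi$ on this ball. By Lemma \ref{lemcoord}, $t\geq-C$ on $\CC$, and hence $F\gtrsim\bG(o,\cdot)$ on $\CC\cap B(o,R)$. Consequently, for some $c>0$ depending only on $M$,
\begin{equation}\label{eqgain}
\frac D{4\delta^2}\int\zeta^2F^2N_b^4\,dx\geq c\,\delta^2\Big(I+\int_{B(o,R)}\chi^2\,\bG(o,x)^2\,dx\Big).
\end{equation}

We choose $\Lambda$ so that the coefficient of $I$ in \eqref{eqcost} is at most $c\,\delta^2$. By Lemma \ref{lemshadow}(d), the last integral in \eqref{eqgain} tends to infinity with $R$. So we can choose $R$ such that the right hand side of \eqref{eqgain} exceeds that of \eqref{eqcost}, and then we choose $\tau$ as above. By \eqref{eqkey}, $Q(\zeta F)<D\omega^2\int\zeta^2F^2\,dx$. Together with \eqref{eqell}, this proves the lemma.
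\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf Proof of Theorem \ref{teoC}]
By Harnack's inequality and the compactness of $M$, for each $x\in X$ there is $\gamma\in\Gamma$ such that
$$\gamma\,\BB(o,L-C)\subset\BB(x,L)\subset\gamma\,\BB(o,L+C)$$
for $L$ large. So we may assume that $x=o$. The upper bounds for the volume and for the eigenvalue are given by Lemmas \ref{lemshadow}(c) and \ref{lemupper}. By Theorem \ref{teoB} applied with $\ve=\lambda_1(\BB(o,L))-\lambda_0$, we have $1\lesssim\vol(\BB(o,L))\,e^{-\pi\sqrt{D/\ve}}$. Thus the upper bound for each of the two quantities implies the lower bound for the other one.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{teoA} and Corollary \ref{coro}]
Let $\vol(\Omega)\leq V$ and $\ve=\lambda_k(\Omega)-\lambda_0$. This number is positive, by Theorem \ref{teoB}. If $\ve\leq1$, the same theorem gives $\pi\sqrt{D/\ve}\leq\log(V/k)+C$, which is the lower bound in \eqref{eqA}. If $\ve>1$, that bound is trivial for $V_0$ large.

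For the upper bound, take $L=\log(V/k)-C$, with $C$ such that $\vol(\BB(o,L))\leq V/k$. Green balls are bounded, by \eqref{eqdecay}. So there are $k$ disjoint translates of $\BB(o,L)$ by elements of $\Gamma$. Their union $\Omega$ has volume at most $V$, and $\lambda_k(\Omega)\leq\lambda_1(\BB(o,L))$. We conclude by Theorem \ref{teoC}.

Finally, the corollary follows from the lower bound in \eqref{eqA} and Theorem \ref{teoC}, by taking $\BB=\BB(o,L)$ with $L=\log(\vol(\Omega)/k)+C$ and $C$ large enough.
\end{proof}

\end{document}
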